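\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb P}
\newcommand{\db}{\bar\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\Xm}{X_{\min}}

\title{On the $(-1)$-curve conjecture up to homotopy.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that on a compact complex surface of non-negative Kodaira dimension, with arbitrary fundamental group, every smoothly embedded sphere of self-intersection $-1$ is homotopic to a $(-1)$-curve. This was known up to homology. It follows that the oriented diffeomorphism type determines the homotopy type of the minimal model. If the fundamental group has no $2$-torsion, the sphere is isotopic to the curve after one stabilisation.
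\end{abstract}

\section{Introduction.}

A compact complex surface $X$ of Kodaira dimension $\kappa\ge0$ is an iterated blow-up $\sigma:X\to\Xm$ of a unique minimal surface. We study how much of $\sigma$ is remembered by the underlying oriented smooth manifold.

As in \cite{Br1}, a \emph{$(-1)$-curve} is the total transform in $X$ of the exceptional curve of one of the blow-ups, and a \emph{$(-1)$-sphere} is a smoothly embedded $2$-sphere of self-intersection $-1$. A $(-1)$-curve is supported on a tree of rational curves, which is simply connected. It therefore defines a free homotopy class of maps $S^2\to X$, and this class contains a $(-1)$-sphere.

Friedman and Morgan conjectured that, in homology, there are no other $(-1)$-spheres \cite{FM1}. For simply connected algebraic surfaces with $p_g>0$, Brussee \cite{Br1} used Donaldson polynomials to show that a suitably oriented $(-1)$-sphere is either homologous to a $(-1)$-curve or has its class in the closed effective cone of $\Xm$. Seiberg--Witten theory then settled the conjecture.

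\begin{theorem}[{\cite[Theorem 1]{Br2}, see also \cite{FM2}}]\label{hom}
On a compact K\"ahler surface with $\kappa\ge0$, every $(-1)$-sphere is $\Z$-homologous, up to sign, to a $(-1)$-curve.
\end{theorem}

Li \cite{Li} proved the homological statement for symplectic $4$-manifolds. In the simply connected setting of \cite{Br1}, homologous spheres are homotopic. In general a sphere has a much finer class in $\pi_2(X)$, defined up to the action of $\pi=\pi_1(X)$. For instance, let $E$ be a $(-1)$-curve, let $g\in\pi$, and let $v\in\pi_2(\Xm)$ be isotropic for the $\Z[\pi]$-valued intersection form $\lambda$. Then $E+(1-g)v$ has the same homology class and the same $\lambda$-square as $E$. Our main theorem determines the finer class.

\begin{theorem}\label{main}
Let $X$ be a compact complex surface with $\kappa\ge0$. Then every $(-1)$-sphere in $X$, suitably oriented, is homotopic to a $(-1)$-curve.
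\end{theorem}

\begin{corollary}\label{minimal}
Let $\phi:X\to X'$ be an orientation preserving diffeomorphism of compact complex surfaces with $\kappa\ge0$. Then there is a homotopy equivalence $h:\Xm\to\Xm'$ with $h\sigma\simeq\sigma'\phi$.
\end{corollary}

With Gabai's light bulb theorem we can go beyond homotopy. Here we take the centres of the blow-ups to be distinct points, which does not change the diffeomorphism type.

\begin{theorem}\label{iso}
Let $X$ be the blow-up of a minimal surface with $\kappa\ge0$ in $n$ distinct points, and suppose that $\pi_1(X)$ has no element of order $2$. Let $S$ be a $(-1)$-sphere and $E$ the $(-1)$-curve homotopic to it.
\begin{enumerate}
\item[(a)] $S$ and $E$ are smoothly isotopic in $X\#\CP^2\#\bar\CP^2$.
\item[(b)] If $n\ge2$, or if the universal cover of $\Xm$ is not spin, then $S$ and $E$ are smoothly isotopic in $X\#(S^2\times S^2)$ and smoothly concordant in $X\times[0,1]$.
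\item[(c)] If the universal cover of $\Xm$ is not spin and $X'$ is as in corollary~\ref{minimal}, then $\Xm$ and $\Xm'$ are smoothly $s$-cobordant.
\end{enumerate}
\end{theorem}

The strongest form of the conjecture would say that $S$ is smoothly isotopic to $E$ in $X$ itself. We neither prove nor disprove this, even for simply connected $X$. On general $4$-manifolds the analogous statement is false \cite{AKMR}. In the cases not covered by (b), concordance is governed by the invariants of Freedman--Quinn and Stong (see \cite{KlM}), and we do not know whether these vanish for smooth $(-1)$-spheres.

One can apply theorem~\ref{hom} to finite covers, in the spirit of \cite{KMT}. This only controls the images of $[S]\in\pi_2(X)$ in the homology of those covers, and $\pi$ need not even be residually finite \cite{To}. We work instead with the Seiberg--Witten equations on the universal cover. As in \cite{Br1,Br2,FM2}, the sphere enters through the reflection it defines, which here has compact support. The perturbation is that of Taubes \cite{Ta}, and the function spaces are modelled on those of Kronheimer and Mrowka \cite{KM1}.

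The difficulty is that the moduli spaces need not be compact, because vortices can escape to infinity. We show that an escaping vortex converges to a compact holomorphic curve. If such curves are rigid, nothing can escape along a \emph{connected} family of solutions, and this suffices. If they move, Campana's $\Gamma$-reduction gives a fibration, and finite covers do the job. We do not need the universal cover to be holomorphically convex; a surface for which it is not has recently been announced \cite{OAI}.

\section{Monopoles on the universal cover.}

In this section $X$ is a compact K\"ahler surface with infinite fundamental group $\pi$, and $M$ is its universal cover. We write $g_0$, $\omega$ and $s$ for the metric, K\"ahler form and scalar curvature of $M$. Fix a smooth proper function $\rho:M\to[0,\infty)$ with $|d\rho|\le1$. We assume the following rigidity condition.
\begin{enumerate}
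\item[(R)] For every $a>0$, the irreducible compact curves in $M$ of area at most $a$ form finitely many $\pi$-orbits.
\end{enumerate}

\begin{proposition}\label{eff}
Assume \textup{(R)}. Then an oriented $(-1)$-sphere $S\subset M$ with $K_M\cdot S=-1$ is homologous in $M$ to a compact effective divisor.
\end{proposition}

For a metric $g$, a spin$^c$ structure and an imaginary $2$-form $\eta$, the Seiberg--Witten equations are
\begin{equation}\label{sw}
D_A\psi=0,\qquad F_A^+=q(\psi)+\eta^+.
\end{equation}
Our conventions are those of \cite{Mo}. Let $\mathfrak s_0$ be the canonical spin$^c$ structure and $A_0$ the Chern connection on $K_M^{-1}$. Fix $r>0$ with $r+s/2\ge1$, and put $\psi_0=(2\sqrt r,0)$ and $\eta_0=F_{A_0}^+-q(\psi_0)$.

On $\mathfrak s_0\otimes L$ write $A=A_0+2B$ and $\psi=2\sqrt r(\alpha,\beta)$, with $\alpha\in\Omega^0(L)$ and $\beta\in\Omega^{0,2}(L)$. For the data $(g_0,\eta_0)$ the equations become
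\begin{equation}\label{k}
\db_B\alpha+\db_B^*\beta=0,\quad F_B^{0,2}=r\bar\alpha\beta,\quad i\Lambda F_B=r(1-|\alpha|^2+|\beta|^2).
\end{equation}
The \emph{trivial solution} is $B=0$, $\alpha=1$, $\beta=0$. With $\nabla=\nabla_B$, the Weitzenb\"ock formulas give
\begin{equation}\label{second}
\nabla^*\nabla\alpha=r(1-|\alpha|^2-|\beta|^2)\alpha,\qquad
\nabla^*\nabla\beta=-\bigl(\tfrac s2+r(1+|\alpha|^2+|\beta|^2)\bigr)\beta .
\end{equation}
Suppose that $\beta\in L^2$, and that $\chi$ is a bounded function with bounded gradient, supported where (\ref{k}) holds. Pairing the second equation with $\chi^2\beta$ gives
\begin{equation}\label{beta}
\int\chi^2(|\nabla\beta|^2+|\beta|^2)\le4\int|d\chi|^2|\beta|^2 .
\end{equation}

We use the gauge invariant quantities
\[
w=1-|\alpha|^2,\qquad f=iF_B,\qquad \xi=\operatorname{Im}(\bar\alpha\nabla\alpha),
\]
\[
\Theta=f+d\xi=wf+i\nabla\alpha\wedge\overline{\nabla\alpha},\qquad
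e=w^2+|\nabla\alpha|^2+|\beta|^2+|\nabla\beta|^2+|f|^2 .
\]
We call $\int e$ the energy. Since $*(i\nabla\alpha\wedge\overline{\nabla\alpha}\wedge\omega)=|\nabla\alpha|^2-2|\db_B\alpha|^2$, a solution of (\ref{k}) satisfies
\begin{equation}\label{id}
rw^2+|\nabla\alpha|^2=*(\Theta\wedge\omega)-rw|\beta|^2+2|\db_B^*\beta|^2 .
\end{equation}
Where $\alpha\ne0$ we put $\theta=\xi/|\alpha|^2$. There we have
\begin{equation}\label{theta}
f=-d\theta,\qquad \Theta=-d(w\theta),\qquad |\theta|\le|\nabla\alpha|/|\alpha| .
\end{equation}

We shall use the standard local compactness theorem \cite[\S5.1]{KM2}. A sequence of solutions with $|\psi|$ and $\|F_B\|_{L^2}$ bounded has a subsequence which converges in $C^\infty$ on compact sets, up to gauge. Suppose that the solutions satisfy (\ref{k}) outside a fixed compact set, and that $\gamma_n\in\pi$ are distinct. Then the pull-backs by $\gamma_n$ have a subsequence converging to a solution of (\ref{k}) on all of $M$, for some line bundle. We call this a \emph{limit at infinity} of the sequence.

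\begin{lemma}\label{finite}
Let $(B,\alpha,\beta)$ solve \textup{(\ref{k})} on $M$, with $\alpha,\beta$ bounded and with finite energy. Then $\beta=0$, the section $\alpha$ is holomorphic, its divisor $D$ is compact, and
\[
2\pi\int_D\omega=\int_M(rw^2+|\nabla\alpha|^2).
\]
In particular, if $D=0$ then the solution is gauge equivalent to the trivial one.
\end{lemma}

\begin{proof}
Taking $\chi=1$ in (\ref{beta}) gives $\beta=0$. So $B$ defines a holomorphic structure and $\db_B\alpha=0$. Every limit at infinity of this one solution has zero energy. Hence $|\alpha|\to1$ at infinity and $D$ is compact.

By the Poincar\'e--Lelong formula, (\ref{theta}) extends to the equation of currents $\Theta=2\pi[D]-d(w\theta)$. The form $w\theta$ is locally integrable. Outside a compact set it is a product of two $L^2$ factors, so it is integrable on $M$. Wedging with $\omega$ and integrating against cut-off functions $\chi(\rho/R)$, $R\to\infty$, gives $\int\Theta\wedge\omega=2\pi\int_D\omega$. Now use (\ref{id}).
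\end{proof}

Let $S$ be as in proposition~\ref{eff}. Its tubular neighbourhood $\nu$ is a punctured $\bar\CP^2$. Complex conjugation therefore gives an orientation preserving diffeomorphism $\tau$ of $M$, supported in $\nu$, with $\tau_*[S]=-[S]$.

We have $\tau_*\mathfrak s_0=\mathfrak s_0\otimes L_S$ for a line bundle $L_S$ trivialised outside $\nu$. The first Chern classes of $\mathfrak s_0$ and $\tau_*\mathfrak s_0$ take the values $1$ and $-1$ on $S$. So $c_1(L_S)\in H^2(\nu,\partial\nu)\cong\Z$ is the Poincar\'e dual of $S$.

Choose a compact domain $\Omega\supset\nu$ and a path $(g_t,\eta_t)$, $0\le t\le1$, from $(g_0,\eta_0)$ to $\tau^*(g_0,\eta_0)$. We take it constant near both endpoints, and equal to $(g_0,\eta_0)$ outside $\Omega$. We identify the spinor bundles of $\mathfrak s_0$ for the different metrics in the usual way.

Fix $k\ge5$. A \emph{configuration} is a pair $(A,\psi)$ on $\mathfrak s_0$ with $A-A_0$ and $\psi-\psi_0$ in $L^2_k$. The gauge group $\mathcal G$ consists of the maps $u:M\to S^1$ with $u-1\in L^2_{k+1}$. Let $\M$ be the space of triples $(t,A,\psi)$ solving (\ref{sw}) for $(g_t,\eta_t)$, modulo $\mathcal G$. Here $B$ is an imaginary $1$-form and $f=i\,dB$ is defined on all of $M$, while $\alpha$, $\beta$ and $e$ are used only outside $\Omega$.

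\begin{lemma}\label{mfd}
Suppose that there is no solution with $t=1$. Then, after a perturbation of $\eta_t$ supported in $\Omega$ and away from $t=0,1$, the space $\M$ is a $1$-manifold whose only boundary point is the trivial solution at $t=0$.
\end{lemma}

\begin{proof}
The divisor of a solution at $t=0$ is homologous to zero, so it has zero area. By lemma~\ref{finite} the solution is trivial up to the gauge transformation $\alpha$, which lies in $\mathcal G$.

Let $b$ be a variation of $B^{0,1}$ and $\varphi$ a variation of $(\alpha,\beta)$. Put $P=\db+\db^*:\Omega^0\oplus\Omega^{0,2}\to\Omega^{0,1}$. At the trivial solution, the linearised equations together with gauge fixing form the operator
\[
\mathcal D_0(b,\varphi)=(P\varphi+b,\ P^*b-r\varphi).
\]
We have
\[
r\|P\varphi+b\|^2+\|P^*b-r\varphi\|^2=r\|P\varphi\|^2+\|P^*b\|^2+r\|b\|^2+r^2\|\varphi\|^2,
\]
and a similar identity holds for the formal adjoint. As $M$ has bounded geometry, $\mathcal D_0:L^2_k\to L^2_{k-1}$ is invertible.

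At any other configuration and any $t$, the corresponding elliptic operator differs from $\mathcal D_0$ outside $\Omega$ by a term of order zero which tends to zero at infinity. It is therefore Fredholm. Its index is $0$, since the space of configurations is connected.

Because $|\psi|$ tends to a positive constant at infinity, $\mathcal G$ acts freely and $\Delta+c|\psi|^2$ is invertible for $c>0$. This gives slices for the action. Transversality is obtained as on a closed manifold (compare \cite[\S3]{KM1}). An element of the cokernel which is orthogonal to all perturbations of $\eta_t$ in a ball vanishes by unique continuation, and the Sard--Smale theorem applies.
\end{proof}

From now on the path $(g_t,\eta_t)$ is fixed, and $C$ denotes constants independent of the point of $\M$.

\begin{lemma}\label{energy}
On $\M$ we have $|\psi|\le C$, $\|f\|_{L^2(M)}\le C$ and $\int_{M\setminus\Omega}e\le C$.
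\end{lemma}

\begin{proof}
The scalar curvature and $\eta_t$ are bounded, and $|\psi|\to|\psi_0|$ at infinity. So the maximum principle bounds $|\psi|$, and hence $|f^+|$. Let $\Omega'$ be a compact neighbourhood of $\Omega$. The Weitzenb\"ock formula, with a cut-off function, gives $\int_{\Omega'}|\nabla_A\psi|^2\le C$. Choose $\chi$ equal to $0$ near $\Omega$ and to $1$ outside $\Omega'$. By (\ref{beta}),
\[
\int_{M\setminus\Omega}(|\beta|^2+|\nabla\beta|^2)\le C.
\]

Put $\Theta_\chi=f+d(\chi\xi)$. For every configuration we claim that
\[
\int_M\Theta_\chi\wedge\omega=0,\qquad\int_M f\wedge f=0 .
\]
If $B$ and $\psi-\psi_0$ have compact support, this is Stokes' theorem. Both integrals are continuous in the $L^2_k$ topology, because outside $\Omega'$ the form $\Theta_\chi=wf+i\nabla\alpha\wedge\overline{\nabla\alpha}$ is at least quadratic in $B$, $\alpha-1$ and their derivatives. The claim follows by density.

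On $\Omega'$ we have $\Theta_\chi=(1-\chi)f+\chi\Theta+d\chi\wedge\xi$, whose $L^1$ norm is at most $C+C\|f\|_{L^2}$. The first identity and (\ref{id}) now give
\[
\int_{M\setminus\Omega'}(w^2+|\nabla\alpha|^2)\le C+C\|f\|_{L^2}.
\]
Outside $\Omega$ we have $|f^+|\le C(|w|+|\beta|)$ by (\ref{k}). So the second identity gives
\[
\|f\|_{L^2}^2=2\|f^+\|_{L^2}^2\le C+C\|f\|_{L^2},
\]
with norms taken in the metric $g_t$. This bounds $\|f\|_{L^2}$, and then the remaining terms.
\end{proof}

Let $\M_0$ be the connected component of $\M$ which contains the trivial solution. The next lemma is the only place where (R) is used.

\begin{lemma}\label{escape}
There is an $R_0$ such that $\Omega\subset\{\rho<R_0\}$ and $|\alpha|\ge\frac12$ on $\{\rho\ge R_0\}$ for every solution in $\M_0$.
\end{lemma}

\begin{proof}
By lemmas~\ref{energy} and~\ref{finite}, there is an $a$ such that every limit at infinity of solutions in $\M$ has a compact divisor of area at most $a$. Let $Z$ be the union of all irreducible compact curves in $M$ of area at most $a$. By (R) this union is locally finite.

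For one curve $\Gamma$ in each orbit, choose a small closed holomorphic disc which meets $Z$ only at its centre, transversally, in a smooth point of $Z$ lying on $\Gamma$. Call these finitely many discs and their translates the \emph{test discs}. If $T$ is a test disc and $\alpha$ has no zero on $\partial T$, let $n(T)$ be the algebraic number of zeros of $\alpha$ on $T$. For a limit at infinity, all $n(T)$ are defined, and they are the multiplicities in its divisor of the curves making up $Z$.

We claim that, for all but finitely many test discs $T$, no solution in $\M$ has a zero of $\alpha$ on $\partial T$. Otherwise there are a test disc $T$, distinct $\gamma_j\in\pi$, and solutions whose sections $\alpha_j$ vanish somewhere on $\gamma_j\partial T$. The resulting limit at infinity has a zero on $\partial T$. This is impossible, since $\partial T\cap Z=\emptyset$.

Thus for all but finitely many $T$, the integer $n(T)$ is a continuous function on $\M$. It vanishes at the trivial solution, hence on all of $\M_0$. Consequently a limit at infinity of solutions in $\M_0$ has $n(T)=0$ for \emph{every} test disc. Its divisor is zero, so it is trivial by lemma~\ref{finite}.

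If the lemma were false, there would be solutions in $\M_0$ and points $x_j\to\infty$ with $|\alpha_j(x_j)|<\frac12$. Translating the $x_j$ into a compact fundamental domain would give a non-trivial limit at infinity.
\end{proof}

\begin{lemma}\label{compact}
$\M_0$ is compact.
\end{lemma}

\begin{proof}
For a solution in $\M_0$ and $R\ge R_0$, put $\mathcal E(R)=\int_{\rho\ge R}e$ and $\delta=\mathcal E(R)-\mathcal E(R+1)$. Let $\chi$ be a function of $\rho$ which is $0$ for $\rho\le R$ and $1$ for $\rho\ge R+1$, with $|d\chi|\le2$. By (\ref{beta}), and by (\ref{theta}) and integration by parts, each of
\[
\int\chi^2(|\beta|^2+|\nabla\beta|^2),\qquad
\Bigl|\int\chi^2\,\Theta\wedge\omega\Bigr|,\qquad
\Bigl|\int\chi^2f\wedge f\Bigr|
\]
is at most $C\delta$. There are no terms at infinity, since $w\theta$ and $\theta\wedge f$ are integrable. By (\ref{id}) we get $\int\chi^2(w^2+|\nabla\alpha|^2)\le C\delta$. Since $|f|^2=2|f^+|^2-*(f\wedge f)$, also $\int\chi^2|f|^2\le C\delta$. Hence
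\[
\mathcal E(R+1)\le C\bigl(\mathcal E(R)-\mathcal E(R+1)\bigr),
\]
and $\mathcal E(R)$ decays exponentially, uniformly on $\M_0$.

On $\{\rho\ge R_0\}$ use the gauge in which $\alpha$ is real and positive, so that $B=i\theta$. The first equation of (\ref{second}) splits into
\[
\Delta\alpha+|\theta|^2\alpha=r(w-|\beta|^2)\alpha,\qquad d^*(\alpha^2\theta)=0.
\]
Together with the equations for $d^+\theta$ and for $\beta$, these can be read as a homogeneous linear elliptic system for $(\theta,\alpha-1,\beta)$. By local compactness its coefficients are uniformly bounded, with all their derivatives. So the $L^2_k$ norm of $(\theta,\alpha-1,\beta)$ on $\{\rho\ge R+1\}$ is at most $C\mathcal E(R)^{1/2}$.

Now take a sequence in $\M_0$. After passing to a subsequence, $t_j$ converges, and the solutions converge on $\{\rho\le R_0+2\}$ after gauge transformations $u_j$ defined there. By the tail estimate they also converge in $L^2_k$ on $\{\rho\ge R_0\}$ after the transformations $v_j=\bar\alpha_j/|\alpha_j|$. On the overlap, $u_j/v_j$ is the phase of $u_j\alpha_j$, so it converges.

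Fix a large $m$. For $j\ge m$, the ratio of $u_j/u_m$ and $v_j/v_m$ on the overlap has a small logarithm, which converges as $j\to\infty$. Cutting off this logarithm patches $u_j/u_m$ and $v_j/v_m$ to an element of $\mathcal G$. After these gauge transformations the sequence converges in $L^2_k$ on $M$. Its limit lies in $\M_0$, since components are closed.
\end{proof}

\begin{proof}[Proof of proposition~\ref{eff}]
If there were no solution with $t=1$, then $\M_0$ would be a compact $1$-manifold with exactly one boundary point. So there is such a solution. Its image under $\tau$ is a bounded solution of (\ref{k}) on $L_S$ with finite energy, and $\alpha\to1$ at infinity in the given trivialisation. By lemma~\ref{finite}, $\alpha$ is holomorphic with compact divisor $D$. This divisor is Poincar\'e dual to $c_1(L_S)\in H^2_c(M;\Z)$, so $[D]=[S]$ in $H_2(M;\Z)$.
\end{proof}

\section{Compact curves in the universal cover.}

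We now describe the surfaces for which (R) fails. We use the $\Gamma$-reduction of Campana \cite{Ca}, which for projective manifolds is also due to Koll\'ar \cite{Ko}. For a compact K\"ahler manifold $X$, this is an almost holomorphic fibration $X\dashrightarrow\Gamma(X)$ with the following property. The fundamental group of the fibre through a very general point has finite image in $\pi_1(X)$, and this fibre contains every irreducible subvariety through the point whose normalisation has the same property.

\begin{proposition}\label{tri}
Let $X$ be a compact K\"ahler surface with universal cover $M$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\pi$ is finite.
\item[(ii)] A finite cover of $X$ has a holomorphic map with connected fibres onto a curve of genus at least $1$, which induces an isomorphism of fundamental groups.
\item[(iii)] $\pi$ is infinite and \textup{(R)} holds.
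\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\pi$ is infinite and (R) fails. Then infinitely many irreducible compact curves of bounded area meet a fixed compact subset of $M$. By Lelong's lower bound for the area of a curve in a ball, their diameters are bounded, so they lie in one compact set. By Bishop's theorem they accumulate in the Barlet space of compact $1$-cycles of $M$ \cite{BM}. This analytic space therefore contains a non-constant one-parameter family, and the cycles of such a family sweep out an open subset of $M$.

So a compact curve passes through a very general point of $M$, and $\dim\Gamma(X)\le1$. As $\pi$ is infinite, $\Gamma(X)$ is a curve $Y$, and the almost holomorphic map $X\to Y$ is holomorphic. For a smooth fibre $F$ there is an exact sequence
\begin{equation}\label{orb}
\pi_1(F)\to\pi\to\pi_1^{\rm orb}(Y)\to1,
\end{equation}
where the orbifold structure records the multiple fibres \cite{CKO}. The image $\Phi$ of $\pi_1(F)$ is finite.

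The infinite group $\pi_1^{\rm orb}(Y)$ is virtually a surface group. Passing to a subgroup of finite index in the centraliser of $\Phi$, we obtain a central extension of a surface group by a finite abelian group. Such an extension splits over a further subgroup of finite index, because its class in $H^2$ is killed by a covering of suitable degree. So $\pi$ has a torsion-free subgroup of finite index.

Take the corresponding cover and the Stein factorisation of its map to $Y$. In the sequence (\ref{orb}) for this fibration, $\pi_1(F)$ has trivial image. The orbifold group is then infinite and torsion-free, so there are no multiple fibres. This is (ii).
\end{proof}

In case (ii), finite covers detect all of $H_2(M)$. Let $\varpi:M\to\widetilde Y\cong\mathbb R^2$ be the lift of the fibration to universal covers. It is a proper map.

\begin{lemma}\label{fib}
In case \textup{(ii)}, every compact subset of $M$ lies in a compact domain $U$, a union of fibres of $\varpi$, with the following property. There is a finite cover $X_1$ of $X$, fibred over a curve of genus at least $1$, in which $U$ embeds as a union of fibres, and $H_2(U;\Z)\to H_2(X_1;\Z)$ is injective.
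\end{lemma}

\begin{proof}
Let $U=\varpi^{-1}(\Delta)$ for a large closed disc $\Delta$ whose boundary avoids the critical values. Since $M$ is simply connected, we can take $\Delta$ so large that the fundamental group of a smooth fibre dies in $U$. Choose a translate $\Delta'$ disjoint from $\Delta$. Surface groups are residually finite, so $\Delta\cup\Delta'$ embeds in a finite cover $Y_1$ of the base. Let $X_1\to Y_1$ be the induced fibration, and let $V$ be the part of $X_1$ over $Y_1\setminus\operatorname{int}\Delta$.

The domain $V$ contains a translate of $U$, so the fundamental group of a smooth fibre dies in $V$. By the sequence (\ref{orb}) for $V$, every class in $H^1(V;\Z)$ is pulled back from $Y_1\setminus\operatorname{int}\Delta$. It therefore extends to $X_1$. In the exact sequence
\[
H^1(X_1)\to H^1(V)\to H^2(X_1,V)\to H^2(X_1)
\]
the first map is thus onto, and the last is injective. By excision and duality the last map is $H_2(U)\to H_2(X_1)$.
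\end{proof}

\section{Proof of theorem~\ref{main}.}

Let $p:M\to X$ be the universal cover, and lift the $(-1)$-sphere $S$ to $\widetilde S\subset M$. Since $\pi_2(X)=H_2(M;\Z)$, we must show that $\widetilde S$ is homologous, up to sign, to a lift of a $(-1)$-curve. Finite covers of $\Xm$ are minimal, since rational curves lift and project with the same canonical degree. So the $(-1)$-curves on a finite cover of $X$ are the lifts of those on $X$.

First suppose that $X$ is not K\"ahler. Then $\Xm$ is a Kodaira surface or a properly elliptic surface with odd first Betti number, and its universal cover is contractible \cite{Wa}. The lifts of the $(-1)$-curves therefore form an orthogonal basis of $H_2(M;\Z)$, consisting of classes of square $-1$. Up to sign these are the only classes of square $-1$.

If $X$ is K\"ahler, we go through the cases of proposition~\ref{tri}. In case (i), apply theorem~\ref{hom} to $M$.

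In case (ii), choose $U\supset\widetilde S$ and $X_1$ as in lemma~\ref{fib}. By theorem~\ref{hom}, $\widetilde S$ is homologous in $X_1$, up to sign, to a $(-1)$-curve $E_1$. This curve is a connected union of rational curves, so it lies in a fibre. It meets $\widetilde S$, since their intersection number is $\pm1$. Hence $E_1\subset U$. By the lemma, $[\widetilde S]=\pm[E_1]$ in $H_2(U)$, and so in $H_2(M)$.

In case (iii), use theorem~\ref{hom} to orient $S$ so that it is homologous in $X$ to a $(-1)$-curve $E$. Then $K_M\cdot\widetilde S=-1$. By proposition~\ref{eff}, $\widetilde S$ is homologous in $M$ to a compact effective divisor $D$.

The divisor $p_*D$ is effective and homologous to $E$. So it has degree zero against the pull-back of a K\"ahler form on $\Xm$, and is supported on the exceptional locus of $\sigma$. The components of this locus are independent in homology, so $p_*D=E$. Each connected component of $D$ lies in a lift of an exceptional tree and has negative square. Since $D^2=\widetilde S^2=-1$, there is only one such component. Thus $D$ lies in a single lift of the tree containing $E$, and is a lift of $E$. \qed

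\begin{proof}[Proof of corollary~\ref{minimal}]
The map $\sigma$ collapses each exceptional tree to a point. Such a tree is homotopy equivalent to a wedge of $2$-spheres, and the $(-1)$-curves supported on it are a basis of its second homotopy group. So, up to homotopy, $\sigma$ is the inclusion of $X$ into the space obtained by attaching a $3$-cell along each $(-1)$-curve. The same holds for $\sigma'$.

By theorem~\ref{main}, applied to both $X$ and $X'$, the map $\phi$ induces a bijection between the free homotopy classes of the $(-1)$-curves, up to sign. It therefore extends over the $3$-cells to a homotopy equivalence.
\end{proof}

\section{Isotopy and concordance.}

Gabai's theorem \cite[Theorem 1.2]{Ga} concerns orientable $4$-manifolds whose fundamental group has no $2$-torsion. It says that two homotopic embedded spheres are ambiently isotopic if they have a common transverse sphere, that is, an embedded sphere with trivial normal bundle meeting each of them transversally in one point. The condition on the normal bundle cannot be dropped \cite{Sc}. We construct a transverse sphere after one stabilisation, adapting the argument that Auckly, Kim, Melvin, Ruberman and Schwartz \cite{AKMRS} gave for simply connected manifolds.

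\begin{proposition}\label{stab}
Let $N$ be a closed oriented $4$-manifold whose fundamental group has no $2$-torsion, and let $S$ and $E$ be homotopic $(-1)$-spheres in $N$. Then they are isotopic in $N\#\CP^2\#\bar\CP^2$. If $N\setminus E$ contains an immersed sphere $u$ with odd homological square, they are isotopic in $N\#(S^2\times S^2)$.
\end{proposition}

\begin{proof}
Let $G$ be a parallel copy of $E$, tubed to $u$ in the second case. It is an immersed sphere meeting $E$ in one point. Since $S$ is homotopic to $E$, we have $\lambda(G,S)\in\pm\pi_1(N)$. So all but one of the points of $G\cap S$ can be paired by immersed Whitney discs.

We modify these discs by standard moves \cite[Chapter 1]{FQ}. First remove their interior intersections with $S$ by tubing into parallel copies of $S$, each of which meets $S$ once. Next correct their framings by boundary twisting along $G$, which only adds intersections with $G$. Finally remove their intersections with $E$ by pushing $E$ off each disc across the boundary arc lying on $S$. This last move is an isotopy of $E$, and it creates only intersections of $E$ with $S$. Whitney moves along the new discs turn $G$ into an immersed sphere meeting each of $S$ and $E$ in one point.

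The summand we add is an $S^2$-bundle over $S^2$. It has a section $\Sigma$ of square $1$ in the first case and of square $0$ in the second. Tube $G$ to $\Sigma$. In both cases the normal Euler number of the result is even, and we make it zero by adding local kinks. Remove the double points by tubing into parallel fibres of the bundle, which does not change the normal Euler number. We obtain a common transverse sphere, and Gabai's theorem applies.
\end{proof}

\begin{proof}[Proof of theorem~\ref{iso}]
Part (a) and the isotopy in (b) follow from theorem~\ref{main} and proposition~\ref{stab}. For $u$ we take another $(-1)$-curve, or a sphere of odd square in $\Xm$.

For the concordance, decompose $X\times[0,1]$ using a cancelling pair of a $2$-handle and a $3$-handle, attached in a ball that misses $S\cup E$. The middle level is $X\#(S^2\times S^2)$. Use the product on $S$ below this level, the track of the isotopy in a collar of this level, and the product on $E$ above it.

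For (c) we may assume that $X'$ is also a blow-up in distinct points. Its exceptional curves give disjoint $(-1)$-spheres $S_1,\dots,S_n$ in $X$, and by theorem~\ref{main} these are homotopic to the exceptional curves $E_1,\dots,E_n$. We move $S_i$ to $E_i$ one at a time, with one new copy of $S^2\times S^2$ at each step.

At step $i$, blow down $E_1,\dots,E_{i-1}$ and apply proposition~\ref{stab}, with $u$ coming from $\Xm$. By general position the isotopy avoids the centres of the blow-ups and the points reserved for later stabilisations. It therefore lifts to an ambient isotopy fixing $E_1,\dots,E_{i-1}$, which carries the remaining spheres along. So the two links are isotopic in $X\#n(S^2\times S^2)$. As above, they are concordant in $X\times[0,1]$.

Each component of the concordance has a tubular neighbourhood $\nu\times[0,1]$, where $\nu$ is a punctured $\bar\CP^2$. Replacing it by $B^4\times[0,1]$ gives a cobordism from $\Xm'$ to $\Xm$. The pieces exchanged, and their common boundary $S^3\times[0,1]$, are simply connected products. By van Kampen's theorem, excision and the sum formula for Whitehead torsion, the result is an $s$-cobordism, as $X\times[0,1]$ is.
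\end{proof}

\begin{example}
Let $\Xm$ be a smooth divisor in the system $|L\boxtimes\mathcal O(d)|$ on $A\times\CP^1$, where $A$ is an abelian surface, $L$ is very ample and $d\ge3$ is odd. Its canonical bundle is the restriction of $L\boxtimes\mathcal O(d-2)$, so it is minimal of general type. By the Lefschetz theorem, its fundamental group is $\Z^4$ and $\pi_2(\Xm)$ maps onto $\pi_2(\CP^1)$. The canonical class thus takes the odd value $d-2$ on a sphere, and all parts of theorem~\ref{iso} apply to the blow-ups of $\Xm$ in distinct points. The topological $s$-cobordism theorem holds for $\Z^4$ \cite{FQ}. So if a surface with $\kappa\ge0$ has the oriented diffeomorphism type of such a blow-up, its minimal model is homeomorphic to $\Xm$.
\end{example}

\end{document}
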